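# Ground-state phases of spinor bosons in an optical cavity beyond the mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of two-component lattice bosons with scalar and vectorial cavity interactions has so far been obtained from the Gutzwiller ansatz. We treat the full quantum Hamiltonian on the square lattice, at arbitrary magnetization and with no ansatz. Gutzwiller theory predicts an antiferromagnetic Mott insulator for every vectorial coupling $U_v>0$. We prove instead that, at small tunneling $t$, a ferromagnetic Mott regime survives up to a critical coupling of order $t^2/U$, for which we give explicit two-sided bounds. The antiferromagnetic order parameter jumps there, at every integer filling and every unsaturated magnetization. At nonzero magnetization the jump is caused by quantum fluctuations, since classical spins would order continuously. We also solve the atomic limit for all magnetizations. It contains ferrimagnetic density waves with no net moment, and density waves whose amplitude is locked to the magnetization. Finally, we give a lower bound on the spin order that holds at any tunneling.

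## I. Introduction

Photons scattered into a cavity couple all atoms of a lattice gas to one another. For spinless bosons this produces density waves and supersolids [1]. These have been described by mean-field theory [2,3], by quantum Monte Carlo [4], and exactly for a hard-core chain [5].

Atoms with spin also couple to the cavity through their vectorial polarizability [6]. Carl *et al.* [7] derived the corresponding two-component Bose–Hubbard model. They concluded from a Gutzwiller calculation that an arbitrarily weak vectorial coupling makes the Mott insulator antiferromagnetic. They also noted that tunneling lowers its spin-exchange gap at order $t^2/U$. Prodius, Łącki and Zakrzewski [8] obtained the grand-canonical Gutzwiller diagrams without a constraint, at zero magnetization, and in a trap. They left other magnetizations for future work. For a related spin-1 model, numerics on small clusters and chains show first-order magnetic transitions when the cavity competes with an on-site spin interaction [9].

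Here we determine the strong-coupling ground states of the model of Refs. [7,8] rigorously. Our main result, Theorem 2, establishes a first-order transition inside every integer Mott lobe which is absent from those diagrams. The ferromagnetic superexchange behind it is well known [10], and so is the idea that soft modes can make a transition discontinuous [11]. Our contribution is to prove that this happens here, for the bosonic Hamiltonian at nonzero tunneling.

Section II defines the model, and Sec. III solves its atomic limit. Section IV treats nonzero tunneling, and Sec. V concludes. The longer proofs are in the appendices.

## II. The model

We take a periodic square lattice with $K=L^2$ sites, $L$ even, and coordination number $z=4$. As in Ref. [8], the intra- and interspecies repulsions are equal:

$$
H=T+\frac U2\sum_i n_i(n_i-1)-\mu N-\frac{U_s\Theta_s^2+U_v\Theta_v^2}{K}. \tag{1}
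$$

Here $n_i=n_{i\uparrow}+n_{i\downarrow}$, $N=\sum_i n_i$, and

$$
T=\sum_{\langle ij\rangle}T_{ij},\qquad T_{ij}=-t\sum_\sigma\big(b^\dagger_{i\sigma}b_{j\sigma}+\text{h.c.}\big),
$$

$$
\Theta_s=\sum_i(-1)^{|i|}n_i,\qquad \Theta_v=\sum_i(-1)^{|i|}(n_{i\uparrow}-n_{i\downarrow}).
$$

The occupations are not truncated. We assume $0<U_v<U/2$ and $0<U_s<U-U_v$, which makes the system stable. We often use

$$
\pm T_{ij}\le t(n_i+n_j),\qquad \pm T\le ztN. \tag{2}
$$

The magnetization $M=N_\uparrow-N_\downarrow$ is conserved. We fix it to an even value with $M/K\to m\ge0$. In the *unconstrained* problem the energy is minimized over $M$ as well. Ground states are taken with definite $N$. In the normalization of Ref. [8], the order parameters are

$$
\rho=N/K,\qquad \theta_{s,v}=2\langle\Theta_{s,v}^2\rangle^{1/2}/K .
$$

The ground-state energy per site is concave in $U_v$. It therefore converges to a concave function $\varepsilon$ along a subsequence of sizes, and our statements hold for every such subsequence. Take any states with energy $K\varepsilon+o(K)$ and use them as trial states at $U_v\pm h$. This gives the standard relation [12]

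$$
\theta_v^2=-4\,\partial\varepsilon/\partial U_v \tag{3}
$$

wherever the derivative exists. Elsewhere $\theta_v^2$ lies between the one-sided values. In particular, $\theta_v$ is nondecreasing in $U_v$.

Below, $C$ and $c$ denote positive constants independent of $K$ and $t$.

## III. Homogeneous atomic limit

### A. Arbitrary magnetization

Let $I(x)$ be the piecewise linear function that equals $Uk(k-1)/2$ at each integer $k\ge0$. For sublattice densities with $\rho_e\ge\rho_o\ge0$ and $\rho_e+\rho_o\ge2m$, define

$$
\mathcal E(\rho_e,\rho_o)=\frac{I(\rho_e)+I(\rho_o)}2-\mu\frac{\rho_e+\rho_o}2-U_s\frac{(\rho_e-\rho_o)^2}4-U_vv^2, \tag{4}
$$

where $v=\min(\rho_e-m,\ \rho_o+m)$.

**Theorem 1.** *At $t=0$ one has $\varepsilon=\min\mathcal E$. Every minimizer is of one of three types:*

- *commensurate: $\rho_e$ and $\rho_o$ are both integers;*
- *locked: $\rho_e-\rho_o=2m$, and $\rho_e$ or $\rho_o$ is an integer;*
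- *saturated: $\rho_e+\rho_o=2m$, and $\rho_e$ or $\rho_o$ is an integer.*

*If the minimizer is unique, then as $t\to0$ the order parameters $(\rho,\theta_s,\theta_v)$ tend to $\big((\rho_e+\rho_o)/2,\ \rho_e-\rho_o,\ 2v\big)$. If there are exactly two minimizers, with different densities, then for small $t>0$ the density jumps at a nearby value of $\mu$.*

The proof is in Appendix A. It also covers the unconstrained problem, with $v=(\rho_e+\rho_o)/2$. Only commensurate states then occur. These are the antiferromagnetic Mott insulators (AFM) and ferromagnetic density waves of Ref. [8].

### B. Zero magnetization

For $m=0$ all minimizers are commensurate. With $\delta=(\rho_e-\rho_o)/2$, their energy is

$$
\tfrac U2\rho(\rho-1)-\mu\rho+\big(\tfrac U2-U_s\big)\delta^2-U_v(\rho-\delta)^2 .
$$

For $U_s\le U/2$ this increases with $\delta$, so only the pairs $(n,n)$ and $(n+1,n)$ compete. Their energy differences are

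$$
\begin{aligned}
2[\mathcal E(n+1,n)-\mathcal E(n,n)]&=\mu_n^--\mu, &\quad \mu_n^-&=Un-U_s/2,\\
2[\mathcal E(n+1,n+1)-\mathcal E(n+1,n)]&=\mu_n^+-\mu, & \mu_n^+&=Un+U_s/2-2(2n+1)U_v .
\end{aligned}\tag{5}
$$

Suppose $\mu_n^-<\mu<\mu_n^+$. Then $U_v<U/4$, and it follows that $\mu_k^\pm<\mu$ for $k<n$ and $\mu_k^\pm>\mu$ for $k>n$. Thus $(n+1,n)$ is the unique minimizer precisely in this window. The window is open if and only if

$$
U_s>2(2n+1)U_v. \tag{6}
$$

For $n\ge1$ this state has $\theta_s=1$ and $\theta_v=2n$. It is a ferrimagnetic density wave with zero net moment.

Reference [8] found only nonmagnetic density waves at $m=0$. Its calculation used $U_s/U_v=5$, just below the value 6 at which the first magnetic one appears. For the $^{87}$Rb parameters of that work, ratios above 6 correspond to polarization angles below about $41^\circ$.

### C. Small magnetization

Take $\mu$ inside the AFM lobe with filling $n\ge1$, and let $m>0$ be small. By continuity the minimizer lies near $(n,n)$, so Theorem 1 leaves three candidates:

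| $(\rho_e,\rho_o)$ | $\mathcal E-\mathcal E(n,n)$ | $\theta_s$ | $\theta_v$ |
|---|---|---|---|
| $(n,\,n-2m)$ | $m\,[\mu-U(n-1)-U_sm]$ | $2m$ | $2\rho$ |
| $(n,\,n)$ | $0$ | $0$ | $2(n-m)$ |
| $(n+2m,\,n)$ | $m\,[Un-4nU_v-U_sm-\mu]$ | $2m$ | $2\rho$ |

For $U_s<U_v<U/4n$, the lobe at $m=0$ is $U(n-1)-(2n-1)U_v<\mu<Un-(2n+1)U_v$. Each candidate wins in part of this interval. An arbitrarily small magnetization therefore splits the lobe into three phases. Two of them have density order, even though the vectorial coupling dominates.

## IV. Homogeneous phases beyond the mean field

### A. A first-order transition inside the Mott lobes

At $U_v=0$, Eq. (5) shows that the $n$th Mott lobe is

$$
U_s<U/2,\qquad U(n-1)+U_s/2<\mu<Un-U_s/2. \tag{7}
$$

Let $\mathbf S_i=\frac12\sum_{\sigma\sigma'}b^\dagger_{i\sigma}\boldsymbol\sigma_{\sigma\sigma'}b_{i\sigma'}$. An overbar denotes the average over bonds.

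**Theorem 2.** *Let $n\ge1$ be an integer, assume (7), and let $m=np$ with $0\le p<1$. There are constants $t_0,\theta_*>0$ and a number $u_c=u_c(n,p)$ satisfying*

$$
\frac1{(1-p)(1+p+1/n)}\le u_c<\frac1{1-p^2}, \tag{8}
$$

*with the following property. For each $0<t<t_0$ there is a critical coupling*

$$
U_v^c=u_c\,\frac{zt^2}U+O(t^3/U^2)
$$

*such that:*

1. *for $U_v<U_v^c$, one has $\theta_v=O(\sqrt{t/U})$ and $\overline{\langle\mathbf S_i\cdot\mathbf S_j\rangle}=n^2/4+O(t/U)$;*
2. *for $U_v>U_v^c$, one has $\theta_v\ge\theta_*$.*

*Thus $\varepsilon$ has a kink at $U_v^c$. On both sides, as long as $U_v=O(t^2/U)$, one has $\rho=n+O(t^2/U^2)$ and $\theta_s=O((t/U)^{3/2})$. The unconstrained problem obeys the same statement with $p=0$.*

For example, at unit filling and zero magnetization, $U_v^c$ lies between $2t^2/U$ and $4t^2/U$ to leading order. Below it the Gutzwiller ansatz gives the maximal value $\theta_v=2$, whereas in the true ground state neighboring spins are almost parallel.

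The proof rests on two lemmas about spins $S=n/2$. Put $h_{ij}=S^2-\mathbf S_i\cdot\mathbf S_j\ge0$. To each pure or mixed state of such spins on an even torus, assign

$$
w=\frac{\overline{\langle h_{ij}\rangle}}{2S^2},\qquad s=\frac{\langle\Theta_v\rangle}{nK},\qquad p=\frac{\langle M\rangle}{nK}.
$$

Let $\mathcal S$ be the compact set of limit points of $(w,s,p)$ as $L\to\infty$, and let $\mathcal S_p$ be its section at fixed $p$. Define

$$
F(u)=\min_{\mathcal S_p}\,(w-us^2).
$$

A uniformly tilted ferromagnet has $w=s=0$, so $F\le0$.

**Lemma 1.** *Under the assumptions of Theorem 2, let $U_v=uzt^2/U$ with $u$ bounded, and let $e_n=Un(n-1)/2-\mu n$. Then*

$$
\varepsilon=e_n-\frac{zt^2}U\big[n(n+1)-n^2F(u)\big]+O(t^3/U^2). \tag{9}
$$

*Wherever (3) applies, there is a point $(w,s)\in\mathcal S_p$ with*

$$
w-us^2\le F(u)+Ct/U,\qquad \theta_v=2n|s|+O(t^2/U^2). \tag{10}
$$

*The estimates on $\rho$ and $\theta_s$ in Theorem 2 hold, and $\big|\,\overline{\langle\mathbf S_i\cdot\mathbf S_j\rangle}-S^2\big|\le C(\theta_v^2+t/U)$.*

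**Lemma 2.** *Let $0\le p<1$.*

- *(a) On $\mathcal S_p$ one has $s^2\le(1-p)(1+p+1/n)\,w$.*
- *(b) On $\mathcal S_p$ one has $s^2\le[1-p^2+o(1)]\,w$ as $w\to0$.*
- *(c) Some point of $\mathcal S_p$ has $s^2>(1-p^2)\,w$.*

They are proved in Appendices B and C.

*Proof of Theorem 2.* Define $u_c$ as the infimum of $w/s^2$ over the points of $\mathcal S_p$ with $s\ne0$. Parts (a) and (c) give (8).

Choose $u_1$ with $u_c<u_1<1/(1-p^2)$. By (b) there is $s_*>0$ such that

$$
w\ge u_1s^2\quad\text{whenever } |s|\le s_* . \tag{11}
$$

By compactness, the infimum $u_c$ is therefore attained at a point with $|s|>s_*$.

Now let $u\le(u_c+u_1)/2$ and take the point given by (10). Since $F\le0$, Eq. (11) forces

$$
\text{either}\quad s^2\le C't/U\qquad\text{or}\quad |s|>s_* . \tag{12}
$$

For small $t$, a finite interval separates these two alternatives. Let $C''$ be a large constant.

- If $u<u_c-C''t/U$, the bound $w-us^2\ge(u_c-u)s^2$ rules out the second alternative.
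- If $u>u_c+C''t/U$, then $F(u)\le-(u-u_c)s_*^2$, so (10) gives $w-us^2<0$. By (11) this rules out the first alternative.

Because $\theta_v$ is monotone, it passes from the first alternative to the second at a single value $u=u_c+O(t/U)$. It stays above $\theta_*=ns_*$ at all larger couplings. The remaining claims are contained in Lemma 1. ∎

### B. Origin of the discontinuity

Consider spin-coherent states in which the two sublattices are canted by $\pm\alpha$ from a common direction, in a plane containing the $z$ axis. They have

$$
w=\sin^2\alpha,\qquad s^2=\sin^2\alpha\,\big(1-p^2/\cos^2\alpha\big).
$$

For $p>0$ these states order *continuously* at $u=1/(1-p^2)$. Lemma 2(b) shows that quantum fluctuations cannot make the ferromagnet unstable to infinitesimal canting any earlier.

At finite canting, however, virtual magnon pairs lower the energy. The trial states of Appendix C gain an amount of order $\alpha^4\ln(1/\alpha)$, which exceeds the classical cost of order $\alpha^4$. The logarithm comes from the quadratic magnon dispersion in two dimensions. For this reason the transition is first order at every $n$ and $p$.

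### C. Arbitrary tunneling

**Proposition 3.** *In the unconstrained problem, for every $t$, $\mu$ and $L$, each ground state satisfies*

$$
\theta_v\ge\max\{\theta_s,\ 2\rho-zt/U_v\}. \tag{13}
$$

*Proof.* We adapt the polarization argument of Eisenberg and Lieb [13]. Write the ground state as a spin-valued function $\Psi(X)$ of the positions $X=(i_1,\dots,i_N)$, and put $\varphi(X)=\|\Psi(X)\|$. By the Cauchy–Schwarz inequality and (2),

$$
-\langle T\rangle_\Psi\le\mathcal T:=-\langle T\rangle_\varphi\le ztN .
$$

Consider the trial states $\varphi(X)\bigotimes_k\zeta_{i_k}$, where the unit spinor $\zeta_i$ depends only on the sublattice of $i$. They have the same position distribution as $\Psi$. Only the terms $T$ and $\Theta_v^2$ in the energy can change.

With all spins up, the kinetic energy is $-\mathcal T$ and $\Theta_v=\Theta_s$. Minimality of $\Psi$ gives $\theta_v\ge\theta_s$.

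With Bloch vectors $(\cos\alpha,0,\pm\sin\alpha)$ on the two sublattices, the kinetic energy is $-\mathcal T\cos\alpha$ and $\langle\Theta_v\rangle=N\sin\alpha$. Minimality gives

$$
U_v\theta_v^2/4\ge U_v\rho^2\sin^2\alpha-zt\rho\,(1-\cos\alpha).
$$

If $zt<2U_v\rho$, choose $\cos\alpha=zt/(2U_v\rho)$. The right side becomes $U_v(\rho-zt/2U_v)^2$, which proves (13). ∎

So in the exact unconstrained diagram, density order never occurs without spin order. An unordered phase requires $zt\ge2U_v\rho$.

## V. Conclusions

We have solved the atomic limit at all magnetizations and shown that its density jumps survive weak tunneling. We have proved that each integer Mott lobe contains a ferromagnetic regime missed by the Gutzwiller ansatz. This regime ends in a first-order transition at $U_v=u_czt^2/U+O(t^3/U^2)$. Since $\theta_v$ determines one quadrature of the cavity field, the jump would appear in the emitted light.

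Several questions remain open. Below the transition we prove $\theta_v=O(\sqrt{t/U})$, but not that it vanishes identically. The constants $t_0$ and $\theta_*$ have not been evaluated. We do not prove off-diagonal long-range order in the superfluid and supersolid phases, and we do not treat the trap.

## Appendix A: Atomic limit details

**Energy.** Consider a Fock state with sublattice densities $\rho_e\ge\rho_o$. A translation arranges this ordering. By convexity, the contact energy is at least $K[I(\rho_e)+I(\rho_o)]/2$.

The sublattice magnetizations obey $|M_{e,o}|\le K\rho_{e,o}/2$ and $M_e+M_o=Km$. Since $\Theta_v=M_e-M_o$,

$$
\Theta_v/K\le\min(\rho_e-m,\rho_o+m)=v,\qquad -\Theta_v/K\le\rho_o-m\le v .
$$

The energy per site is therefore at least

$$
\mathcal E+U_v\big(v^2-\Theta_v^2/K^2\big)\ge\mathcal E. \tag{A1}
$$

Conversely, fill each sublattice using the two integers adjacent to its density. If $\rho_e-\rho_o\le2m$, polarize the even sites up. Otherwise polarize the odd sites down. In either case the spins on the other sublattice can be chosen to give the total $M$, after changing $o(K)$ sites. The energy is then $K\mathcal E+o(K)$.

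**Minimizers.** From $I(x)\ge Ux(x-1)/2$ and $v\le\rho$ we get

$$
\mathcal E\ge\min\{U/2-U_v,\ U-U_s-U_v\}\,\rho^2-C\rho .
$$

Hence minimizers exist. Together with (2), this bound also shows that ground states have $N=O(K)$ at any $t$.

Cut the domain along the lines $\rho_e\in\mathbb Z$, $\rho_o\in\mathbb Z$ and $\rho_e-\rho_o=2m$. On each resulting polygon, $\mathcal E$ is an affine function minus a positive definite quadratic form. Every minimizer is therefore a vertex.

The vertices are the three listed types and the corner $(m,m)$. For noninteger $m$ the corner is not minimal, because moving to $(m+\delta,m-\delta)$ lowers $\mathcal E$ by $(U_s+U_v)\delta^2$ for small $\delta$.

**Small tunneling.** Fock states have $\langle T\rangle=0$, and $|\langle T\rangle|\le CtK$ in a ground state. So the ground-state average of (A1) over Fock configurations exceeds $\min\mathcal E$ by at most $Ct+o(1)$. Since $\mathcal E$ grows quadratically, this gives convergence of the order parameters when the minimizer is unique.

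If two minimizers coexist at $\mu_0$, recall that $N$ is sharp. For $\mu$ near $\mu_0$ and small $t$, the density must then lie close to one of their two densities. It is close to different ones on the two sides of $\mu_0$, so it jumps. ∎

## Appendix B: Reduction to the spin problem

We prove Lemma 1, setting $U=1$.

### 1. The set $\mathcal S$

Take states on tori of size $L_k\to\infty$ whose triples $(w,s,p)$ converge. Cover a much larger torus with independent copies of the $k$th state, leaving a free strip of area fraction $\eta$. This changes the triple by $O(1/L_k+\eta)$. Every point of $\mathcal S$ is thus a limit along all even $L$. Mixing states shows that $\mathcal S$ is convex.

If $|p|<1$, we can also impose the exact value of $M$. The magnetization of the covered part commutes with its exchange energy and with $\Theta_v$, and it fluctuates only by $o(K)$. Measure it, and fill the strip with a Fock state that brings the total to $M$. For fixed $\eta$ and large $k$, this is possible with probability tending to one as $L\to\infty$. In the remaining event use any state of the sector. Finally let $\eta\to0$.

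### 2. Density of defects

Put $\nu_i=n_i-n$, and call a site with $\nu_i\ne0$ a defect. Let $W=\sum_i\nu_i^2$ and $\tilde\mu=\mu-n+\frac12$. The on-site terms of (1) equal $Ke_n+V$, where

$$
V=\sum_i\big(\tfrac12\nu_i^2-\tilde\mu\nu_i\big).
$$

Condition (7) reads $U_s<1/2$ and $|\tilde\mu|<(1-U_s)/2$. In particular, every term of $V$ is nonnegative.

At $U_v=0$, the bound (A1) holds for all Fock states regardless of $M$, and concavity still places the minimum at a commensurate point. Equation (5) then gives $V-U_s\Theta_s^2/K\ge0$. Since (7) is an open condition, this remains true if the coefficient of $\nu_i^2$ is slightly reduced. Hence

$$
V-U_s\Theta_s^2/K\ge cW. \tag{B1}
$$

Let $P_{ij}$ project on $\nu_i=\nu_j=0$, and let $P^\perp_{ij}=1-P_{ij}$. Then

$$
T_{ij}=P_{ij}T_{ij}+T_{ij}P_{ij}+P^\perp_{ij}T_{ij}P^\perp_{ij}.
$$

We have $\|T_{ij}P_{ij}\|\le Ct$ and $P^\perp_{ij}(1+n_i+n_j)\le C(\nu_i^2+\nu_j^2)$. With (2), this gives

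$$
|\langle T\rangle|\le Ct\big(\langle W\rangle+\sqrt{K\langle W\rangle}\big).
$$

Also $U_v\Theta_v^2/K\le Ct^2(K+W)$. A Fock state without defects has energy at most $Ke_n$. By (B1), every state within $o(K)$ of the ground-state energy therefore obeys

$$
\langle W\rangle\le Ct^2K+o(K). \tag{B2}
$$

This proves $\rho=n+O(t^2)$.

### 3. Localizing the cavity variables

We use the IMS localization formula [14]. Choose a smooth real $\chi$, supported in $[-1,1]$, with $\sum_{k\in\mathbb Z}\chi(x-k)^2=1$. Put

$$
\chi_{kl}=\chi(\Theta_s/\sqrt K-k)\,\chi(\Theta_v/\sqrt K-l).
$$

Between Fock states $X$ and $X'$, the operator $\sum_{kl}\chi_{kl}H\chi_{kl}-H$ has matrix elements

$$
-\tfrac12T_{XX'}\sum_{kl}[\chi_{kl}(X)-\chi_{kl}(X')]^2 .
$$

A hop changes $\Theta_s$ and $\Theta_v$ by $\pm2$, so the sum is $O(1/K)$. By (2), the expectation of this operator in a ground state $\Psi$ is $O(1)$.

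At least one normalized piece $\tilde\Psi\propto\chi_{kl}\Psi$ therefore lies within $O(1)$ of the ground-state energy. It has the same $M$ as $\Psi$, and

$$
\langle\Theta_{s,v}^2\rangle=\langle\Theta_{s,v}\rangle^2+O(K).
$$

Since $|\Theta_s|\le W$, its scalar cavity energy per site is $O(t^4)+o(1)$.

### 4. Lower bound

Let $Q_{ij}$ project on $(\nu_i,\nu_j)=(1,-1)$ or $(-1,1)$. Let $G_{ij}$ project on the absence of defects at the six sites adjacent to the bond.

Bonds with $G_{ij}Q_{ij}=1$ share no site, and each carries on-site energy exactly 1. Hence

$$
V\ge\sum_{\langle ij\rangle}G_{ij}Q_{ij}.
$$

Dropping the bond indices, write

$$
T=G(PT+TP)+(1-G)T+GP^\perp TP^\perp .
$$

The last two terms act only when one of the eight sites has a defect. By (2), their sum over bonds is at least $-CtW$.

Because $TP=QTP$, we can complete the square:

$$
Q+PT+TP=(Q+TP)^\dagger(Q+TP)-PT^2P\ge-PT^2P .
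$$

The projector $G$ commutes with all these operators. Restoring the indices, we obtain

$$
T+V\ge-\sum_{\langle ij\rangle}P_{ij}T_{ij}^2P_{ij}-CtW. \tag{B3}
$$

For $B=\sum_\sigma b^\dagger_{i\sigma}b_{j\sigma}$ one has $B^\dagger B=n_j+n_in_j/2+2\mathbf S_i\cdot\mathbf S_j$. Therefore

$$
P_{ij}T_{ij}^2P_{ij}=t^2\big[2n(n+1)-4h_{ij}\big]P_{ij}\ge0. \tag{B4}
$$

Given a state obeying (B2), measure all $n_i$ and replace each defect by $n$ spin-up atoms. The result is a state $\Phi$ of spins $n/2$. The operators (B4) commute with the measurement and are nonnegative, so their expectations do not decrease. The means of $M$ and $\Theta_v$ change by at most $(2n+1)\langle W\rangle$.

With $w$ evaluated in $\Phi$, the original state thus satisfies

$$
\frac{\langle H\rangle}K\ge e_n-zt^2\big[n(n+1)-n^2w\big]-\frac{U_s\langle\Theta_s^2\rangle+U_v\langle\Theta_v^2\rangle}{K^2}-Ct^3-o(1). \tag{B5}
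$$

Apply this to $\tilde\Psi$ and pass to a limit point in $\mathcal S$. Its polarization is $p+O(t^2)$. Mixing in a weight $O(t^2)$ of $(0,0,\pm1)\in\mathcal S$ restores the value $p$. We obtain $(w,s)\in\mathcal S_p$ with

$$
\varepsilon\ge e_n-zt^2\big[n(n+1)-n^2(w-us^2)\big]-Ct^3. \tag{B6}
$$

Wherever (3) applies, it applies to $\tilde\Psi$, so $\theta_v=2n|s|+O(t^2)$.

In the unconstrained problem the polarization is arbitrary. A spin flip combined with a translation maps $(w,s,p)$ to $(w,s,-p)$. Convexity then puts $(w,s)$ in $\mathcal S_0$, and (B6) holds with $p=0$.

### 5. Upper bound

By Sec. B1, choose spin states $\Phi$ in the sector $M$ that approach a minimizer of $F$. Apply the Schrieffer–Wolff rotation [15] $e^Y$, where

$$
Y=\sum_{\langle ij\rangle}\big(P_{ij}T_{ij}Q_{ij}-Q_{ij}T_{ij}P_{ij}\big).
$$

It conserves $M$ and preserves the subspace $|\nu_i|\le1$. On this subspace $V$, the projected $T$, and $Y$ are sums of local terms of norm $O(1)$, $O(t)$ and $O(t)$, respectively.

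Expand $e^{-Y}Ve^Y$ to second order in $Y$, and $e^{-Y}Te^Y$ to first order. The remainders are bounded by nested commutators of norm at most $CKt^3$.

For a pure component of $\Phi$ we have $V\Phi=0$, $Y\Phi=-T\Phi$ and $VT\Phi=T\Phi$. The two expansions therefore contribute $\|T\Phi\|^2$ and $-2\|T\Phi\|^2$. Different bonds create orthogonal occupation patterns, so

$$
\langle T+V\rangle=-\sum_{\langle ij\rangle}\langle T_{ij}^2\rangle_\Phi+O(Kt^3)=-Kzt^2\big[n(n+1)-n^2w\big]+O(Kt^3).
$$

The rotation changes $\langle\Theta_v\rangle$ by $O(Kt)$. Use $\langle\Theta_v^2\rangle\ge\langle\Theta_v\rangle^2$ and discard the nonpositive scalar term. This gives the upper bound in (9). Comparison with (B6) proves (9) and (10).

### 6. Correlations in the ground state

Equation (9) also holds at $U_s+h$ for a small fixed $h>0$, with the same right side. Using the ground state at $U_s$ as a trial state there gives $\theta_s^2=O(t^3)$.

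Now apply (B5) to the ground state itself. Since $F\le0$, we find $w\le C(\theta_v^2+t)$. By (B2), defects change $\overline{\langle\mathbf S_i\cdot\mathbf S_j\rangle}$ by $O(t^2)$. ∎

## Appendix C: The spin problem

We prove Lemma 2. It is convenient to regard each spin as $n$ symmetrized spins $1/2$, labeled by $a$. If $\pi_{aa'}$ exchanges two of them, then

$$
h_{ij}=\frac12\sum_{a\in i,\,a'\in j}(1-\pi_{aa'}). \tag{C1}
$$

### 1. Part (a)

For a bond with $i$ even and $j$ odd, let $A_\pm=b_{i\uparrow}b_{j\downarrow}\pm b_{i\downarrow}b_{j\uparrow}$. With $n$ atoms on each site, multiplication gives

$$
A_-^\dagger A_-=2h_{ij},\qquad A_+^\dagger A_+=n^2-4S_i^zS_j^z-2h_{ij},
$$

$$
\tfrac12\big(A_+^\dagger A_-+A_-^\dagger A_+\big)=n\,(S_i^z-S_j^z).
$$

The bond average of $\langle S_i^z-S_j^z\rangle$ is $ns$. The Cauchy–Schwarz inequality therefore yields

$$
s^2\le w\,\overline{\langle A_+^\dagger A_+\rangle}/n^2. \tag{C2}
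$$

Put $Z=S_i^z+S_j^z$. On states where the bond has total spin $J\ge|Z|$, we have $2h_{ij}=n(n+1)-J(J+1)$. The substitution $b_{j\uparrow}\to-b_{j\uparrow}$ exchanges $A_\pm$ and preserves $Z$. Hence

$$
A_+^\dagger A_+\le n(n+1)-|Z|(|Z|+1).
$$

Since $\overline{\langle Z\rangle}=np$, Jensen's inequality bounds the average of the right side by $n^2(1-p)(1+p+1/n)$. This proves (a).

### 2. Part (b)

Equation (C2) also gives $s^2\le w(1-g)$, where $g=\overline{\langle S_i^zS_j^z\rangle}/S^2$. We must show that $g\ge p^2-o(1)$ as $w\to0$.

Take an $\ell\times\ell$ box, containing $q=n\ell^2$ spins $1/2$. Let $\hat p$ be the mean of their Pauli operators $\sigma^z$. By (C1), the kernel of the sum of $h_{ij}$ over the box is the fully symmetric subspace. Let $\Pi$ project on it. For a bond in the box,

$$
\Pi\,\frac{S_i^zS_j^z}{S^2}\,\Pi=\frac{q\hat p^2-1}{q-1}\,\Pi\ \ge\Big(\hat p^2-\frac1{q-1}\Big)\Pi .
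$$

The box Hamiltonian has a positive gap depending only on $\ell$ and $n$. So $\langle1-\Pi\rangle$, averaged over all positions of the box, is at most $C_\ell w$.

Replacing a state by its projection changes the expectation of a bounded operator by $O(\langle1-\Pi\rangle^{1/2})$. Averaging over boxes and over the bonds in them gives

$$
g\ge p^2-\frac1{q-1}-C_\ell\sqrt w .
$$

Let $w\to0$ and then $\ell\to\infty$.

### 3. Part (c)

**Reference state.** Divide the lattice into $\ell\times\ell$ blocks, with $\ell$ even, and put $\Lambda=\ln\ell$. In a block with coordinates $i_1,i_2=1,\dots,\ell$, define

$$
\chi_i=\sin\frac{\pi(i_1-1)}{\ell-1}\,\sin\frac{\pi(i_2-1)}{\ell-1},\qquad
\lambda(r)=\max\Big\{0,\ 1-\frac{\ln\max(1,|r|)}\Lambda\Big\},
$$

$$
f(i,j)=-\frac\Lambda{\ell^2}\,\chi_i\chi_j\,\lambda(i-j).
$$

In this subsection the constants $C$ and $c$ are independent of $\ell$. Comparison with radial integrals gives

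$$
\sum_r\lambda^2\le C\ell^2/\Lambda^2,\qquad \sum_r|\nabla\lambda|^2\le C/\Lambda .
$$

Moreover $|\nabla\chi|\le C/\ell$, and $\lambda=1$ on nearest neighbors. Within one block, therefore,

$$
\sum_{i,j}f(i,j)^2\le C,\qquad
\sum_{\langle ij\rangle,\,k}[f(i,k)-f(j,k)]^2\le\frac{C\Lambda}{\ell^2},\qquad
\sum_{\langle ij\rangle}|f(i,j)|\ge c\Lambda. \tag{C3}
$$

Let $|0\rangle$ have all spins up, and let $|aa'\rangle$ have the two constituents $a\ne a'$ flipped. Write $f_{aa'}$ for the value of $f$ at their sites. In every block take the state

$$
\mathcal N^{-1/2}\Big(|0\rangle+\sum_{\{a,a'\}}f_{aa'}|aa'\rangle\Big).
$$

It is symmetric within each site, so it is a state of spins $S$. By (C3), $1\le\mathcal N\le C$.

For the product of these block states, define $d$, $w_0$ and $\gamma$ as follows. The site average of $\langle S_i^z\rangle$ is $S(1-d)$, and

$$
\overline{\langle h_{ij}\rangle}=2S^2w_0,\qquad \overline{\langle S_i^yS_j^y\rangle}=S^2\gamma .
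$$

A reflection of the block preserves $f$ and exchanges the sublattices, so both sublattices have the same $d$.

Spins on the boundary of a block are exactly up. Bonds between blocks thus contribute nothing to $w_0$ or $\gamma$. For $a\in i$ and $a'\in j$ on a bond inside a block,

$$
\mathcal N\langle1-\pi_{aa'}\rangle=\sum_{a''\ne a,a'}(f_{aa''}-f_{a'a''})^2,
$$

$$
\mathcal N\langle\sigma^y_a\sigma^y_{a'}\rangle=-2f_{aa'}+2\sum_{a''\ne a,a'}f_{aa''}f_{a'a''}\ \ge\ 2|f(i,j)|,
$$

where the inequality uses $f\le0$. Each block contains at most two flips. Combining these facts with (C1) and (C3) gives

$$
d\le\frac C{\ell^2},\qquad w_0\le\frac{C\Lambda}{\ell^4},\qquad \gamma\ge\frac{c\Lambda}{\ell^2}. \tag{C4}
$$

**Canting.** Rotate the even spins about the $y$ axis by $\vartheta-\alpha$, and the odd spins by $\vartheta+\alpha$. In the reference state, any operator that changes the number of flips by an odd amount has zero expectation. This removes $\langle S_i^x\rangle$ and the mixed terms $\langle S_i^xS_j^z\rangle$. The rotated state therefore has

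$$
p=(1-d)\cos\vartheta\cos\alpha,\qquad s=(1-d)\sin\vartheta\sin\alpha,
$$

$$
w=w_0\cos2\alpha+(1-\gamma)\sin^2\alpha .
$$

For large $\ell$ and small $\alpha$, we can choose $\vartheta$ to give the prescribed $p<1$. The state is periodic, so it defines a point of $\mathcal S_p$. Eliminating $\vartheta$ gives

$$
s^2-(1-p^2)w\ \ge\ \sin^2\alpha\,\Big[(1-p^2)\Big(\gamma-\frac{w_0}{\sin^2\alpha}\Big)-2d-\tan^2\alpha\Big].
$$

Take $\sin^2\alpha=2C/(c\ell^2)$, with the constants of (C4). The bracket is then at least

$$
\frac1{\ell^2}\Big[\frac c2(1-p^2)\ln\ell-C'\Big],
$$

with $C'$ independent of $\ell$. This is positive for large $\ell$, which proves (c). ∎
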